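\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Induced Doubling of Cubes and Boxes: Exact Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $A$ in a commutative group is required to contain a prescribed set $U$, and we ask how small $|A+A|/|A|$ can be. The infimum is the \emph{induced doubling} of $U$. For the cube $\{0,1\}^d$, Green and Tao proved the lower bound $2^{d/2}$. We find the exact value in every dimension. It is $(3/2)^d$ for $d\le 11$, it is $2^{d/2+1}-1$ for even $d\ge 12$, and it is $3\cdot 2^{(d-1)/2}-3/2$ for odd $d\ge 13$. More generally, we show that the induced doubling of any box equals the value of a finite-dimensional minimization that does not depend on the ambient group. For cubes of dimension at least $12$, and already for a three-dimensional box, the infimum is not attained. This disproves a conjecture of Matolcsi, Ruzsa, Shakan and Zhelezov.
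\end{abstract}

\section{Introduction}

Some configurations force every set that contains them to have a large sumset. The classical case is the simplex. Freiman's lemma \cite{Fr} says that a set $A$ containing $d+1$ affinely independent points satisfies
\[
|A+A|\ge (d+1)|A|-\binom{d+1}{2}.
\]
This paper gives the corresponding sharp inequality for sets containing a $d$-dimensional cube.

Green and Tao \cite{GT} proved that such sets satisfy $|A+A|\ge 2^{d/2}|A|$. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} began a systematic study of the doubling that a subset induces. They considered the one-set quantity $\alpha''$ studied here and a two-set variant $\alpha$, and conjectured that the two agree. They recorded the bounds $2^{d/2}\le\alpha(\{0,1\}^d)\le(3/2)^d$ and remarked:
\begin{quote}
``\dots we cannot even compute $\alpha(\{0,1\}^d)$.''
\end{quote}
They also conjectured that the infima defining these quantities are attained \cite[Conjecture 2.2]{MRSZ}, that they do not depend on the ambient group \cite[Conjecture 4.1]{MRSZ}, and that they are multiplicative under direct products \cite[Conjecture 7.1]{MRSZ}.

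Sharp results are known for some neighbouring problems. The inequality $|A+B+V|\ge|V|\sqrt{|A||B|}$ for subsets $V$ of quasicubes was proved in \cite{MRSZ,GMRSZ} and applied to the sum-product problem in \cite{PZ}. Sumsets of sets \emph{contained in} a box were studied in \cite{BL,BIKM,GR}. These inequalities tensorize, so they reduce to one dimension. Induced doubling does not tensorize, and its extremal sets change shape between dimensions $11$ and $12$.

Our work is closest to \cite{GT}. We use compressions, as in \cite{BL,GG,GT,MRSZ}, and the discrete Brunn--Minkowski inequality of \cite{GT}. Our weighted formulation resembles the max-convolutions of \cite{MRSZ}. To our recollection, it is also observed in \cite{GT} that the base $\sqrt2$ cannot be increased. We claim no novelty for the construction behind that fact, which adjoins a long box of lower dimension to the cube. The new part is the matching lower bound. It comes from cutting a compressed set into pieces in such a way that nothing is lost at the boundaries of the pieces.

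The results are listed in Section~\ref{sec:contrib}, once the notation is in place.

\subsection{Setting and definitions}

Write $\N=\{0,1,2,\dots\}$ and $[d]=\{1,\dots,d\}$, and let $\one$ denote an all-ones vector. Vectors are ordered coordinatewise. Floors, ceilings, minima and positive parts $(\cdot)_+$ of vectors are also taken coordinatewise. A \emph{down-set} is a finite set $X\subset\N^d$ such that $0\le y\le x\in X$ with $y\in\N^d$ implies $y\in X$.

\begin{definition}
Let $m=(m_1,\dots,m_d)$ be positive integers and let $G$ be a commutative group. A \emph{box of shape $m$} in $G$ is a set
\[
U=\Big\{v_0+\sum_{i=1}^d u_iv_i \;:\; u_i\in\{0,\dots,m_i\}\Big\},
\]
where $v_1,\dots,v_d\in G$ are linearly independent over $\Z$. The \emph{standard box} is $B=\prod_i\{0,\dots,m_i\}\subset\Z^d$. A box of shape $\one$ is a \emph{$d$-cube}, and we write $Q_d=\{0,1\}^d$.
\end{definition}

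\begin{definition}
The \emph{induced doubling} of a finite set $U\subset G$ is
\[
\alpha''(U)=\inf\Big\{\frac{|A+A|}{|A|}\;:\;U\subseteq A\subseteq G,\ A\text{ finite}\Big\}.
\]
\end{definition}

The variant $\alpha(U)$ of \cite{MRSZ} is the infimum of $|A+A'|/\sqrt{|A||A'|}$ over finite sets $A,A'\supseteq U$. All our exact results concern $\alpha''$.

\begin{definition}\label{def:kappa}
Fix a shape $m$. For a nonempty set $L\subseteq[d]$, put $l=|L|$, $N=[d]\setminus L$ and $B_N=\prod_{i\in N}\{0,\dots,m_i\}$. If $N$ is empty, $B_N$ is a single point. A \emph{profile} is a nonincreasing function $x:B_N\to[0,\infty)$ that is not identically zero. Define
\[
F_L(x)=\sum_{c\in B_N+B_N}\ \max_{\substack{u,v\in B_N\\ u+v=c}}(x_u+x_v)^l,
\qquad
\kappa_L=\inf_{x}\frac{F_L(x)}{\sum_u x_u^{\,l}},
\]
where the infimum is over all profiles. Finally, let
\[
\kappa_\emptyset=\frac{|B+B|}{|B|}=\prod_{i=1}^d\frac{2m_i+1}{m_i+1},
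\qquad
\kappa=\min_{L\subseteq[d]}\kappa_L .
\]
\end{definition}

\begin{remark}
A profile describes a set that is very long in the directions of $L$. Above each point $u\in B_N$ it has an $l$-dimensional box whose side is proportional to $x_u$. Then $\sum_u x_u^l$ and $F_L(x)$ are the leading terms in the sizes of the set and of its sumset.
\end{remark}

\begin{example}\label{ex:profile}
\
\begin{itemize}
\item If $L=[d]$, then $\kappa_L=2^d$.
\item Let $m=\one$ and $d=2k$, and take $|L|=k$. Let $x_0=1$ and $x_u=0$ for $u\ne0$. The point $c=0$ contributes $2^k$ to $F_L(x)$. Each nonzero $c\in\{0,1\}^N$ contributes $1$, and every other $c$ contributes $0$. Hence $\kappa_L\le 2^{k+1}-1$.
\end{itemize}
\end{example}

\subsection{Contributions}\label{sec:contrib}

Section~\ref{sec:upper} shows that $\alpha''(U)\le\kappa$ for every box (Theorem~\ref{th:upper}). Section~\ref{sec:lower} proves the matching inequality
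\[
|A+A|\ge|U+U|+\kappa\,(|A|-|U|)
\]
for all finite $A\supseteq U$ in any commutative group (Theorem~\ref{th:lower}). It follows that $\alpha''(U)$ does not depend on the ambient group, and that the infimum is attained exactly when the box itself attains it (Corollary~\ref{cor:box}). Section~\ref{sec:cube} evaluates $\kappa$ for the cube in every dimension (Theorem~\ref{th:cube}) and derives the consequences for the conjectures above. Section~\ref{sec:example} works out a three-dimensional box for which the infimum is not attained. Section~\ref{sec:concl} concludes. The Appendix proves the finite inequality needed for the cube.

\section{Upper bound on the induced doubling}\label{sec:upper}

\begin{theorem}\label{th:upper}
If $U$ is a box of shape $m$ in a commutative group, then $\alpha''(U)\le\kappa$.
\end{theorem}

\begin{proof}
The map $u\mapsto v_0+\sum_i u_iv_i$ preserves the sizes of subsets of $\Z^d$ and of their sumsets, so we may take $U=B$ in $\Z^d$. The choice $A=B$ gives $\alpha''(B)\le\kappa_\emptyset$.

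Let $L$ be nonempty, let $x$ be a profile, and let $M=\max_i m_i$. For $R>0$ put
\[
A_R=B\ \cup\ \bigcup_{u\in B_N}\{0,\dots,\lfloor Rx_u\rfloor\}^L\times\{u\}.
\]
Then $|A_R|\ge R^l\sum_u x_u^l$. A point of $A_R$ above $u$ has all its $L$-coordinates in $[0,Rx_u+M]$, so
\[
|A_R+A_R|\le\sum_{c\in B_N+B_N}\Big(R\max_{u+v=c}(x_u+x_v)+2M+1\Big)^l .
\]
Letting $R\to\infty$ gives $\alpha''(B)\le F_L(x)/\sum_u x_u^l$.
\end{proof}

\section{Lower bound on the induced doubling}\label{sec:lower}

\begin{theorem}\label{th:lower}
If $U$ is a box of shape $m$ in a commutative group $G$, and $A\subseteq G$ is a finite set containing $U$, then
\[
|A+A|\ge|U+U|+\kappa\,(|A|-|U|).
\]
\end{theorem}

We use two known inequalities. The first is \cite[Lemma 2.4]{GT}: for nonempty finite sets $P,P'\subset\Z^l$,
\begin{equation}\label{eq:BM}
|P+P'+\{0,1\}^l|\ge\big(|P|^{1/l}+|P'|^{1/l}\big)^l .
\end{equation}
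This is the Brunn--Minkowski inequality for $P+[0,1]^l$ and $P'+[0,1]^l$. The second is the inequality of Harris \cite{Ha}: two nonincreasing functions on a product of finite chains are nonnegatively correlated under the uniform measure.

We first treat down-sets. We allow one summand to be a subset of the other, because this is needed to pass to general groups.

\begin{lemma}\label{lem:layers}
If $X\subseteq A$ are down-sets in $\N^d$ and $B\subseteq A$, then
\begin{equation}\label{eq:two}
|X+A|\ge\kappa\,|X|+(\kappa_\emptyset-\kappa)\,|X\cap B| .
\end{equation}
\end{lemma}

\begin{proof}
For $L\subseteq[d]$ define
\begin{align*}
X^L&=\{p\in X:\ p_i>m_i\text{ exactly for }i\in L\},\\
C^L&=\{p\in X+A:\ p_i>2m_i\text{ exactly for }i\in L\}.
\end{align*}
The sets $X^L$ partition $X$, the sets $C^L$ partition $X+A$, and $X^\emptyset=X\cap B$. So it suffices to prove
\begin{equation}\label{eq:piece}
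|C^L|\ge\kappa_L\,|X^L|\qquad\text{for every }L\subseteq[d].
\end{equation}

\emph{The piece $L=\emptyset$.} Every $c\in B+B$ can be written as $(c-m)_++\min(c,m)$, and both terms lie in $B$. Thus $c\in C^\emptyset$ whenever $(c-m)_+\in X$. For $u\in B$, the number of $c\in B+B$ with $(c-m)_+=u$ is
\[
\omega(u)=\prod_{i:\,u_i=0}(m_i+1).
\]
The function $\omega$ is nonincreasing on $B$ and has mean $\kappa_\emptyset$. The indicator of $X\cap B$ is also nonincreasing. By Harris's inequality,
\[
|C^\emptyset|\ge\sum_{u\in X\cap B}\omega(u)\ge\kappa_\emptyset\,|X\cap B| .
\]

\emph{The pieces $L\neq\emptyset$.} Let $m_L=(m_i)_{i\in L}$. For $u\in B_N$ and $c\in B_N+B_N$ put
\begin{align*}
X_u&=\{y\in\N^L:\ (y+m_L+\one,\,u)\in X\},\\
C_c&=\{y\in\N^L:\ (y+2m_L+\one,\,c)\in X+A\},
\end{align*}
and let $x_u=|X_u|^{1/l}$. Then $|X^L|=\sum_u x_u^l$ and $|C^L|=\sum_c|C_c|$. Since $X$ is a down-set, $x$ is nonincreasing. We claim that
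\begin{equation}\label{eq:claim}
|C_{u+v}|\ge(x_u+x_v)^l\qquad\text{for all }u,v\in B_N .
\end{equation}

Suppose first that $X_u$ and $X_v$ are both nonempty. Take $y\in X_u$, $y'\in X_v$ and $\epsilon\in\{0,1\}^L$. The point $(y'+m_L+\epsilon,v)$ lies below $(y'+m_L+\one,v)$, so it belongs to $X\subseteq A$. Adding it to $(y+m_L+\one,u)\in X$ shows that $y+y'+\epsilon\in C_{u+v}$. Hence
\[
C_{u+v}\supseteq X_u+X_v+\{0,1\}^L,
\]
and \eqref{eq:claim} follows from \eqref{eq:BM}.

Otherwise we may assume by symmetry that $X_v$ is empty. Adding the point $(m_L,v)\in B\subseteq A$ to $(y+m_L+\one,u)$ shows that $C_{u+v}\supseteq X_u$. This is \eqref{eq:claim} with $x_v=0$.

If $x$ vanishes identically, \eqref{eq:piece} is trivial. If not, $x$ is a profile and
\begin{align*}
|C^L|&\ge F_L(x) &&[\text{by \eqref{eq:claim}}]\\
&\ge\kappa_L\,|X^L| &&[\text{by Definition~\ref{def:kappa}}].\qedhere
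\end{align*}
\end{proof}

\begin{lemma}\label{lem:compress}
Inequality \eqref{eq:two} holds for all finite sets $X\subseteq A\subset\Q^d$ with $B\subseteq A$.
\end{lemma}

\begin{proof}
For a finite set $P\subset\Q^d$, define the compression $\mathcal C_iP$ as follows. If a line parallel to the $i$-th axis meets $P$ in $r\ge1$ points, replace them by the points of that line whose $i$-th coordinates are $0,\dots,r-1$.

This operation preserves cardinalities and inclusions, and it fixes $B$. In particular $\mathcal C_i(X\cap B)\subseteq\mathcal C_iX\cap B$. As $\kappa_\emptyset\ge\kappa$, compression does not decrease the right side of \eqref{eq:two}.

Compression does not increase the left side either. A line parallel to the $i$-th axis meets $\mathcal C_iX+\mathcal C_iA$ in $\max(r+r'-1)$ points. The maximum is over pairs of lines that add up to it and meet $X$ and $A$ in $r\ge1$ and $r'\ge1$ points. The same line meets $X+A$ in at least that many points, since $|P+P'|\ge|P|+|P'|-1$ for nonempty finite $P,P'\subset\Q$.

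After applying $\mathcal C_1,\dots,\mathcal C_d$ to both sets, they lie in $\N^d$. From then on, any compression that changes either set strictly reduces the sum of all coordinates of the points of $X$ and of $A$. So finitely many further compressions make both sets down-sets, and Lemma~\ref{lem:layers} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Translate so that $v_0=0$. The elements $v_1,\dots,v_d$ generate a free subgroup and $\Q^d$ is divisible. So there is a homomorphism $\varphi:G\to\Q^d$ sending $v_i$ to the $i$-th unit vector. For integers $t\ge1$ let
\[
X_t=\{p\in\Q^d:\ |A\cap\varphi^{-1}(p)|\ge t\}.
\]
Then $X_t\subseteq X_1=\varphi(A)$, $B\subseteq X_1$, and $\sum_t|X_t|=|A|$. At least $t$ elements of $A+A$ lie above each point of $X_t+X_1$. Therefore
\begin{align*}
|A+A|&\ge\sum_{t\ge1}|X_t+X_1|\\
&\ge\kappa\,|A|+(\kappa_\emptyset-\kappa)\,|B| &&[\text{by Lemma~\ref{lem:compress}}]\\
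&=|U+U|+\kappa\,(|A|-|U|) &&[\text{since }\kappa_\emptyset|B|=|U+U|].\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:box}
If $U$ is a box of shape $m$, then $\alpha''(U)=\kappa$ in every ambient commutative group. The infimum is attained if and only if $\kappa=\kappa_\emptyset$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:lower} gives $|A+A|\ge\kappa|A|+(\kappa_\emptyset-\kappa)|U|$. With Theorem~\ref{th:upper}, this shows that $\alpha''(U)=\kappa$. If $\kappa<\kappa_\emptyset$, every $A$ has ratio strictly greater than $\kappa$. If $\kappa=\kappa_\emptyset$, the set $A=U$ attains the infimum.
\end{proof}

\section{On the induced doubling of the cube}\label{sec:cube}

Define
\[
a_d=\begin{cases}
(3/2)^d & \text{if } d\le11,\\
2^{k+1}-1 & \text{if } d=2k\ge12,\\
3\cdot2^{k}-3/2 & \text{if } d=2k+1\ge13.
\end{cases}
\]
We record two facts:
\begin{align}
a_{d+1}&=\tfrac32\,a_d &&\text{if $d\le10$ or $d$ is even},\label{eq:step}\\
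a_d&<(3/2)^d &&\text{if } d\ge12.\label{eq:less}
\end{align}
The first is immediate. For the second, note that $(3/2)^{12}>129>127=a_{12}$ and that $a_{2k+2}/a_{2k}<9/4$ for $k\ge6$. This covers even $d$, and \eqref{eq:step} then covers odd $d$.

The proof of the next theorem relies on Lemma~\ref{lem:finite} in the Appendix.

\begin{theorem}\label{th:cube}
The induced doubling of a $d$-cube equals $a_d$. Every finite set $A$ that contains a $d$-cube, in any commutative group, satisfies
\[
|A+A|\ge3^d+a_d\,(|A|-2^d).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:lower} and Corollary~\ref{cor:box}, it is enough to show that $\alpha''(Q_d)=a_d$. Passing from $A$ to $A\times\{0,1\}$ shows that
\begin{equation}\label{eq:prod}
\alpha''(Q_{d+1})\le\tfrac32\,\alpha''(Q_d).
\end{equation}

We have $\alpha''(Q_d)\le\kappa_\emptyset=(3/2)^d$. Example~\ref{ex:profile} and Theorem~\ref{th:upper} give $\alpha''(Q_{2k})\le2^{k+1}-1$. Together with \eqref{eq:prod}, these bounds yield $\alpha''(Q_d)\le a_d$ for all $d$.

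Now let $d\ge11$ be odd. Then $\kappa_\emptyset\ge a_d$, by the definition of $a_{11}$ and by \eqref{eq:less}. Lemma~\ref{lem:finite} gives $\kappa_L\ge a_d$ for all nonempty $L$. Hence $\alpha''(Q_d)=\kappa\ge a_d$.

Finally, if $d\le10$ or $d$ is even, then \eqref{eq:step} and \eqref{eq:prod} carry the lower bound from dimension $d+1$ down to dimension $d$. This reaches all remaining dimensions.
\end{proof}

\begin{corollary}\label{cor:conj}
The infimum defining $\alpha''(Q_d)$ is attained if and only if $d\le11$. Likewise, $\alpha''(Q_d)=\alpha''(Q_1)^d$ if and only if $d\le11$. In particular, Conjectures 2.2 and 7.1 of \cite{MRSZ} are false.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:cube}, Corollary~\ref{cor:box} and \eqref{eq:less}.
\end{proof}

The failure of multiplicativity for $d\ge12$ needs only the construction of Example~\ref{ex:profile}. Its validity up to $d=11$ and the failure of attainment both need the lower bound.

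\begin{corollary}
If $|A+A|\le K|A|$ and $A$ contains a $d$-cube with $d\ge12$, then
\[
d<2\log_2(K+1)-2 .
\]
For every even $d\ge12$, the right side can be made arbitrarily close to $d$.
\end{corollary}

\begin{proof}
We have $K>a_d\ge2^{d/2+1}-1$. For even $d$ the second inequality is an equality, and $K$ can be arbitrarily close to $a_d$.
\end{proof}

\section{An example box}\label{sec:example}

We now evaluate $\kappa$ for a box with unequal sides. It shows that attainment fails already in $\Z^3$.

\begin{theorem}
Let $U=\{0,\dots,12\}^2\times\{0,1\}$. Then $\alpha''(U)=5$, while every finite $A\supseteq U$ satisfies $|A+A|\ge5|A|+185$.
\end{theorem}

\begin{proof}
Here $|U|=338$ and $|U+U|=1875=5\cdot338+185$. By Theorem~\ref{th:lower} and Corollary~\ref{cor:box}, it suffices to prove that $\kappa=5$.

We have $\kappa_\emptyset>5$ and $\kappa_{\{1,2,3\}}=8$. For $L=\{1,2\}$,
\[
F_L(x)=4x_0^2+(x_0+x_1)^2+4x_1^2\ge5(x_0^2+x_1^2),
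\]
with equality when $x_1=0$. So $\kappa_{\{1,2\}}=5$.

For the other sets $L$, let $s(u)$ be the number of nonzero coordinates of $u\in B_N$. The splittings $c=\lfloor c/2\rfloor+\lceil c/2\rceil$ and $c=(c-m_N)_++\min(c,m_N)$ give, respectively,
\begin{align}
F_L(x)&\ge\sum_u2^{\,l+s(u)}\,x_u^l,\label{eq:I}\\
F_L(x)&\ge\sum_u\Big(\prod_{i\in N:\,u_i=0}(m_i+1)\Big)x_u^l.\label{eq:II}
\end{align}
If $L$ is $\{3\}$, $\{1,3\}$ or $\{2,3\}$, the pair of coefficients of $x_u^l$ in \eqref{eq:I} and \eqref{eq:II} is one of $(8,1)$, $(4,13)$ and $(2,169)$. Averaging the two bounds with weights $2/3$ and $1/3$ gives $\kappa_L\ge17/3$.

If $L$ is $\{1\}$ or $\{2\}$, then $l=1$ and $B_N=\{0,\dots,12\}\times\{0,1\}$. Fix $r\in\{0,\dots,24\}$ and put $h=\lceil r/2\rceil$. The points $(r,0)$, $(r,1)$ and $(r,2)$ contribute at least $2x_{h,0}$, $x_{h,0}+x_{h,1}$ and $2x_{h,1}$ to $F_L(x)$. Summing over $r$ gives a lower bound in which $x_{h,0}$ and $x_{h,1}$ have coefficient $3$ if $h=0$, and $6$ if $h\ge1$. In \eqref{eq:II} the corresponding coefficients are at least $13$ and at least $1$. Averaging with weights $4/5$ and $1/5$ gives $\kappa_L\ge5$.
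\end{proof}

\begin{remark}
For $r\ge13$, the set $A=U\cup(\{0,\dots,r-1\}^2\times\{0\})$ has $|A|=r^2+169$ and $|A+A|=5r^2+20r+770$. Its ratio tends to $5$ from above.
\end{remark}

\section{Conclusions}\label{sec:concl}

The induced doubling of a box is decided by a comparison between the box itself and sets that are very long in some of its directions. For the cube, the box itself is optimal up to dimension $11$. From dimension $12$ on, sets that are long in $\lfloor d/2\rfloor$ directions do better, and no finite set is optimal.

We have not determined the two-set quantity $\alpha(Q_d)$. Theorem~\ref{th:cube} and \cite{MRSZ} place it between $2^{d/2}$ and $a_d$. Our partition also uses the corner $(m_L,v)$ of the box, so it does not directly extend to other down-sets $U$.

\section{Appendix}

Throughout the Appendix $m=\one$. Fix a nonempty $L\subseteq[d]$, and put $l=|L|$ and $n=d-l$. We identify $B_N$ with the family of subsets of $[n]$, and write $\one_T$ for the indicator vector of $T$. For a profile $x$, let $f_T=x_T^l$.

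\begin{lemma}\label{lem:finite}
If $d\ge11$ is odd, then $F_L(x)\ge a_d\sum_Tf_T$ for every profile $x$.
\end{lemma}

\begin{proof}
Since $a_{11}=177147/2048<87$, the claim is contained in Lemmas~\ref{lem:eleven} and~\ref{lem:odd}.
\end{proof}

The rest of the Appendix proves those two lemmas. We begin with a lower bound that is linear in $f$.

\begin{lemma}\label{lem:linear}
Let $w_t=2^{n-t}+(2^l-1)2^t$. Then $F_L(x)\ge\sum_Tw_{|T|}f_T$.
\end{lemma}

\begin{proof}
Each $c\in\{0,1,2\}^n$ equals $\one_S+\one_T$ for exactly one pair $S\subseteq T$. Since $x_S\ge x_T$, the binomial theorem shows that the term of $F_L(x)$ indexed by $c$ is at least
\begin{equation}\label{eq:binom}
(x_S+x_T)^l\ge f_S+(2^l-1)f_T .
\end{equation}
Sum over all such pairs. A set of size $t$ has $2^{n-t}$ supersets and $2^t$ subsets, which gives the coefficient $w_t$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $e_0,\dots,e_n$ be real numbers and let $1\le p\le n$. Suppose that $e_t\ge0$ for $t<p$, and that
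\begin{equation}\label{eq:cond}
\sum_{t<p}\binom nt e_t\ \ge\ \sum_{t\ge p}\binom nt\max(0,-e_t).
\end{equation}
Then $\sum_Te_{|T|}f_T\ge0$.
\end{lemma}

\begin{proof}
Let $\bar f_t$ be the mean of $f_T$ over sets of size $t$. Deleting a uniformly random element from a uniformly random $(t+1)$-set leaves a uniformly random $t$-set. Hence $\bar f_t\ge\bar f_{t+1}\ge0$. It follows that $\sum_t\binom nte_t\bar f_t$ is at least $\bar f_p$ times the difference between the two sides of \eqref{eq:cond}.
\end{proof}

\begin{lemma}\label{lem:eleven}
If $d=11$, then $F_L(x)\ge87\sum_Tf_T$.
\end{lemma}

\begin{proof}
Put $e_t=w_t-87$. By Lemma~\ref{lem:linear}, it suffices to show that $\sum_Te_{|T|}f_T\ge0$. We have
\[
w_t=2^{11-l-t}+2^{l+t}-2^t\ge96-2^t,
\]
so $e_t>0$ for $t\le3$. If $l\ge3$ and $t\ge4$, then $w_t\ge7\cdot16$. Thus every $e_t$ is positive when $l\ge3$. For $l\le2$ we verify \eqref{eq:cond} with $p=4$.

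If $l=2$, then $n=9$ and the only negative value is $e_4=-7$. Since $e_2=53$,
\[
\binom92e_2=1908>882=\binom94\cdot7 .
\]

If $l=1$, then $n=10$ and the negative values are $e_4=e_6=-7$ and $e_5=-23$. Since $e_2=173$ and $e_3=49$,
\[
45\cdot173+120\cdot49=13665>8736=2\cdot210\cdot7+252\cdot23 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:odd}
If $d=2k+1$ with $k\ge6$, then $F_L(x)\ge(3\cdot2^k-\frac32)\sum_Tf_T$.
\end{lemma}

\begin{proof}
Put $p=k-l$, so that $n=k+1+p$, and put $e_t=w_t-a_d$. Then
\begin{equation}\label{eq:e}
e_t=2^kh(t-p)+\tfrac32,
\qquad\text{where}\qquad
h(j)=(1-2^{-l})\,2^j+2^{1-j}-3 .
\end{equation}
We have $h(j)>0$ for $j\le-1$ and for $j\ge3$. Also $h(2)>0$ if $l\ge2$, while $h(2)=-\frac12$ if $l=1$. We will also use
\[
h(-2)=\tfrac{21}4-2^{-l-2},\quad h(-1)=\tfrac32-2^{-l-1},\quad h(0)=-2^{-l},\quad h(1)=-2^{1-l}.
\]
In Cases 1--4 we show that $\sum_Te_{|T|}f_T\ge0$, which suffices by Lemma~\ref{lem:linear}. Case 5 needs a refinement of that lemma.

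\medskip\noindent\emph{Case 1: $p<0$.} Here $l\ge2$ and $t-p\ge1$. Equality $t-p=1$ occurs only for $p=-1$ and $t=0$, and then $e_0=\frac12$. So every $e_t$ is positive.

\medskip\noindent\emph{Case 2: $p=1$.} Here $l=k-1\ge2$, so the only negative values are $e_1=-\frac12$ and $e_2=-\frac52$. Condition \eqref{eq:cond} reads
\[
3\cdot2^{k-1}+\frac12\ \ge\ \frac{k+2}2+\frac52\binom{k+2}2 .
\]
At $k=6$ this is $96.5\ge74$. Raising $k$ by one multiplies the left side by more than $3/2$ and the right side by at most $9/7$. So it holds for all $k\ge6$, and Lemma~\ref{lem:levels} applies.

\medskip\noindent\emph{Case 3: $p\ge2$ and $l\ge2$.} Only $e_p$ and $e_{p+1}$ can be negative. Since $n=k+1+p$,
\begin{equation}\label{eq:ratios}
\frac{\binom n{p-2}}{\binom np}=\frac{p(p-1)}{(k+2)(k+3)},\qquad
\frac{\binom n{p-1}}{\binom np}=\frac p{k+2},\qquad
\frac{\binom n{p+1}}{\binom np}=\frac{k+1}{p+1}.
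\end{equation}
Drop the term $\frac32$ in \eqref{eq:e}, use $h(-1)\ge\frac{11}8$ and $h(-2)\ge5$, and substitute $k=p+l$. We find that \eqref{eq:cond} follows from
\begin{equation}\label{eq:case3}
2^l\left[\frac{11\,p}{8(p+l+2)}+\frac{5\,p(p-1)}{(p+l+2)(p+l+3)}\right]\ \ge\ 3+\frac{2l}{p+1}.
\end{equation}
For fixed $l$, the left side increases with $p$ and the right side decreases. So only $p=\max(2,6-l)$ has to be checked.

For $(l,p)=(2,4)$, $(3,3)$ and $(4,2)$, the left side exceeds $6$ and the right side is less than $6$. For $l\ge5$ and $p=2$, the first term on the left is $11\cdot2^{l-2}/(l+4)$. At $l=5$ this equals $88/9$, which exceeds $19/3$. Raising $l$ by one multiplies it by at least $9/5$, and multiplies the right side by less than $6/5$. This proves \eqref{eq:case3}, and Lemma~\ref{lem:levels} applies.

\medskip\noindent\emph{Case 4: $l=1$.} Now $p=k-1$ and $n=2k$. Only $e_p$, $e_{p+1}$ and $e_{p+2}$ can be negative, and $\binom n{p+2}=\binom np$. By \eqref{eq:e} and \eqref{eq:ratios}, condition \eqref{eq:cond} follows from
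\[
\frac54\cdot\frac{k-1}{k+2}+\frac{41}8\cdot\frac{(k-1)(k-2)}{(k+2)(k+3)}\ \ge\ \frac12+\frac{k+1}k+\frac12 .
\]
At $k=6$ the left side is $635/288$ and the right side is $624/288$. The left side increases with $k$ and the right side decreases, so Lemma~\ref{lem:levels} applies.

\medskip\noindent\emph{Case 5: $p=0$.} Here $l=k$ and
\[
e_0=\tfrac12,\qquad e_1=-\tfrac12,\qquad e_2=3\cdot2^{k-1}-\tfrac52\ge2^l-1,\qquad e_t>0\ \text{ for }t\ge3 .
\]
Relabel $[n]$ so that $x_{\{1\}}\ge x_{\{i\}}$ for all $i$. Fix $i\ge2$, and write $a=x_\emptyset$ and $b=x_{\{i\}}$, so that $a\ge b$.

Consider the two terms of $F_L(x)$ indexed by $\one_{\{i\}}$ and $\one_{\{1,i\}}$. The second vector also splits as $\one_{\{1\}}+\one_{\{i\}}$. So these two terms add up to at least
\begin{equation}\label{eq:star}
(a+b)^l+\max\big(a^l,(2b)^l\big)\ \ge\ 2a^l+\big(2^l-\tfrac12\big)b^l .
\end{equation}
To verify \eqref{eq:star}, suppose first that $a\ge\frac32b$. The difference $(a+b)^l-a^l$ is nondecreasing in $a$, and $l\ge2$, so
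\[
(a+b)^l-a^l\ge\big((\tfrac52)^l-(\tfrac32)^l\big)b^l\ge2^lb^l .
\]
If instead $a\le\frac32b$, then
\[
(2b)^l\ge a^l+\big(2^l-(\tfrac32)^l\big)b^l\ge a^l+\tfrac12b^l,
\]
and we add $(a+b)^l\ge a^l+(2^l-1)b^l$. In both situations \eqref{eq:star} follows.

For the same two terms, \eqref{eq:binom} gave $2a^l+(2^l-1)b^l+(2^l-1)f_{\{1,i\}}$. The pairs of terms belonging to different $i$ are disjoint. Using \eqref{eq:star} for these pairs and \eqref{eq:binom} for all other terms, we obtain
\begin{align*}
F_L(x)-a_d\sum_Tf_T
&\ge\sum_Te_{|T|}f_T+\sum_{i=2}^n\Big(\tfrac12f_{\{i\}}-(2^l-1)f_{\{1,i\}}\Big)\\
&\ge\tfrac12f_\emptyset-\tfrac12f_{\{1\}} &&[\text{since }e_2\ge2^l-1]\\
&\ge0 &&[\text{since }x\text{ is nonincreasing}].\qedhere
\end{align*}
\end{proof}

\end{document}
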